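\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cost}{\mathrm{cost}}
\title{The Limits of Exchange Arguments for Weighted $k$-Set Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The weighted $k$-Set Packing problem asks for a heaviest family of pairwise disjoint sets in a collection of sets of size at most $k$. The classical local search analyses for it use a single property of the problem, which defines the class of \emph{$k$-exchange systems}. For unit weights, this property gives the ratio $\frac k2+\epsilon$ with improvements of constant size and $\frac{k+1}{3}+\epsilon$ with improvements of logarithmic size. We ask whether these two guarantees extend to general weights. The first does and the second does not.

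For every $k\geq4$, we show that Berman's local search on squared weights, run with larger improvements of constant size, has ratio $\frac k2+\epsilon$ on all $k$-exchange systems, and that no algorithm with polynomially many independence queries does better. This determines the approximability of the class. More generally, we compute the exact locality gap for every $k$ and every power $p\geq 1$ of the weights.

For large $k$, we then show that a ratio of $(\frac{11}{30}-\epsilon)k$ requires exponentially many queries, even with two distinct weights. Thus weighted $k$-exchange systems are harder than unweighted ones by a constant factor.
\end{abstract}

\section{Introduction}
An instance of the weighted $k$-Set Packing problem consists of sets of size at most $k$ with positive weights. We look for a sub-collection of pairwise disjoint sets of maximum total weight. The problem is a matching problem for $k=2$ and is $NP$-hard for $k\geq3$.

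Most algorithms for it are based on \emph{local search}. For unit weights, improvements of constant size give the ratio $\frac k2+\epsilon$~\cite{HS}, and improvements of logarithmic size give $\frac{k+1}3+\epsilon$~\cite{CGM,Cygan,FY}. For general weights, Berman~\cite{Berman} obtained $\frac{k+1}2+\epsilon$ by improving the sum of the \emph{squared} weights. Thiery and Ward~\cite{TW} used larger improvements to reach $\frac{k+1}{2}-0.214$ for all $k\geq3$, and $\frac k2+\frac16+o(1)$ asymptotically. Thiery's thesis~\cite{Thiery} pushes this to $\sqrt3+\epsilon$ for $k=3$.\footnote{We recall, but have not been able to confirm, that the thesis also reaches $\frac k2+\epsilon$ for $k\geq7$. We claim no priority for the upper bound in that range.} Neuwohner~\cite{NLimits} reached $\frac k2+o(1)$ with improvements of logarithmic size, and showed that local search on a power of the weights cannot go below $\frac k2$.

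In~\cite{NPassing}, Neuwohner passed this barrier by calling an unweighted algorithm on sub-instances, and obtained $0.4986k+O(1)$. Later algorithms of this kind lowered the leading constant to $0.4621$~\cite{ST} and $0.4226$~\cite{TZ}. Her paper suggests two questions. How close to $\frac k2$ do improvements of constant size get when $k$ is small? And can the unweighted guarantee $\frac{k+1}3$ be transferred to general weights?

We study both questions for \emph{$k$-exchange systems}~\cite{FNSW}. These independence systems are defined by the property that the local search analyses rely on (Definition~\ref{DefExchange}). They include $k$-Set Packing, independent sets in $(k+1)$-claw free graphs, and matroid $k$-parity in strongly base orderable matroids. A system is given by an independence oracle. Our first result is the exact threshold for polynomial time.

\begin{theorem}\label{TheoThreshold}
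Let $\epsilon>0$.
\begin{enumerate}
\item[(a)] For every $k\geq4$, local search on squared weights with improvements of constant size is a polynomial time $(\frac k2+\epsilon)$-approximation for weighted $k$-exchange systems.
\item[(b)] For every $k\geq3$, no randomized algorithm with polynomially many queries is a $(\frac k2-\epsilon)$-approximation for $k$-exchange systems, even for unit weights.
\end{enumerate}
\end{theorem}

In quasi-polynomial time, unweighted $k$-exchange systems admit the ratio $\frac{k+1}3+\epsilon$ (Proposition~\ref{PropUnweighted}). Our second result shows that for weighted systems, even subexponential time does not suffice for this.

\begin{theorem}\label{TheoSeparation}
For every $\epsilon>0$ and every sufficiently large $k$, there is $\gamma>0$ such that no randomized algorithm with at most $2^{\gamma|E|}$ queries is a $(\frac{11}{30}-\epsilon)k$-approximation for weighted $k$-exchange systems $(E,\I)$. This holds even if all weights are $1$ or $\frac65$.
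\end{theorem}

In particular, no efficient reduction from weighted to unweighted $k$-exchange systems that calls the unweighted algorithm on sub-instances can preserve the leading constant. Our analysis also improves Ward's ratio $\frac{k+3}2+\epsilon$ for monotone submodular objectives~\cite{Ward} to $\frac{k+2}2+\epsilon$ for $k\geq4$.

These results fall short of deciding whether explicitly given weighted $k$-Set Packing instances admit the ratio $\frac{k+1}3+\epsilon$ for small $k$. Our lower bounds concern the oracle model, and an algorithm that sees the conflict graph can do more. Indeed, a ratio of $\frac k4+o(k)$ was recently obtained for weighted $k$-Set Packing~\cite{HM,Almost}, and $\frac32+\epsilon$ for $k=3$~\cite{WYY}. For explicit instances, Theorem~\ref{TheoThreshold}(a) is therefore of interest for small $k\geq4$.

\section{Preliminaries}
\subsection{Exchange systems}
An independence system $(E,\I)$ is a non-empty family $\I\subseteq2^E$ that is closed under taking subsets. We write $w(S)=\sum_{e\in S}w(e)$, and $N(C)$ for the neighborhood of a vertex set $C$.

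\begin{definition}[\cite{FNSW}]\label{DefExchange}
An \emph{exchange graph} for $A,B\in\I$ is a bipartite graph between $A\setminus B$ and $B\setminus A$ such that $(A\setminus N(C))\cup C\in\I$ for all $C\subseteq B\setminus A$. The system is a \emph{$k$-exchange system} if every pair has an exchange graph of maximum degree at most $k$.
\end{definition}

For $k$-Set Packing, we can take the conflict graph between the two packings. Conversely, every bipartite graph of maximum degree $k$ arises in this way: represent a vertex by its set of incident edges, or by a private element if it is isolated.

An exchange graph for $(A,B)$ is also one for $(B,A)$. Given $Z\subseteq A\setminus B$, put $C=(B\setminus A)\setminus N(Z)$. Then $(B\setminus N(Z))\cup Z$ is a subset of $(A\setminus N(C))\cup C$.

\subsection{The unweighted case}
Cygan, Grandoni and Mastrolilli~\cite{CGM} proved the following. For $k\geq3$ and $\epsilon>0$ there is a constant $D$ such that, in a $k$-Set Packing instance with $n$ sets, every packing that cannot be enlarged by inserting at most $D\log n$ sets and deleting their neighbors is a $(\frac{k+1}3+\epsilon)$-approximation. Applying this to the instance represented by an exchange graph gives the next statement.

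\begin{proposition}\label{PropUnweighted}
For fixed $k\geq3$ and $\epsilon>0$, unweighted $k$-exchange systems admit a $(\frac{k+1}3+\epsilon)$-approximation in time $|E|^{O(\log|E|)}$.
\end{proposition}

\section{Outline of the contribution and the main ideas}
\subsection{The exact locality gap}
For $k\geq2$ and $p\geq1$, define
\[\rho(k,p):=\max\Big\{k^{1-1/p},\ \max_{2\leq j\leq k}\frac kj\,(j-1)^{1/p}\Big\}.\]
We show that this is the locality gap of local search on $w^p$ with improvements of large constant size. For $p=1$, it equals the bound $k-1$ of Arkin and Hassin~\cite{AH}. Since $2\sqrt{j-1}\leq j$, we have $\rho(k,2)=\max\{\sqrt k,\frac k2\}$.

The proof has two steps. First, the potential of every element of the current solution is split into transfers to its neighbors and a residual. This step, including its proof by computation trees and the averaging over depths, is due to Wang, Yu and Yu~\cite{WYY} for degree three. We repeat it for general degree. The new step is a charging rule that assigns to each edge the $\ell_p$-norm of a vector with two entries, one for the transfer and one for the residual. The triangle inequality then gives the sharp bound without a case distinction.

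\subsection{Hiding a solution}
For the lower bounds, we start from a knapsack constraint and hide a set $O$ whose elements become cheaper when many of them are used together. Feldman, Harshaw and Karbasi~\cite{FHK} used a hidden concave discount for the larger class of $k$-extendible systems. The difficulty in our setting is that \emph{every} pair of independent sets needs a single exchange graph that works for all subsets at once. We let the discount set in very slowly, which reduces this requirement to two expansion properties of the graph.

Weights enter as follows. To keep the discount hidden, no small part of $O$ may be heavier than its neighborhood. This holds in a random graph if every element of $O$ has three neighbors. A light element needs only two if one of them is heavy, because the extra weight of that neighbor outweighs the gain from closing long cycles. (The examples in~\cite{NLimits} defeat long cycles in a similar spirit.) Light solutions therefore have as few elements as in the unweighted case, and heavy solutions have fewer still. Both kinds lose against a hidden set that mixes the two weights.

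Sections~\ref{SecAlgo} and~\ref{SecAnalysis} contain the algorithm and its analysis. Section~\ref{SecLower} proves the lower bounds, with two graph constructions deferred to the appendix. Section~\ref{SecThree} discusses $k=3$.

\section{The algorithm}\label{SecAlgo}
We treat linear and submodular objectives together, using Ward's ordered solutions~\cite{Ward}. Let $f$ be monotone and submodular with $f(\emptyset)=0$, and write $f(e\mid S)=f(S\cup\{e\})-f(S)$. We may assume that all singletons are independent and that $M:=\max_ef(\{e\})>0$. Fix a rational $p\geq1$ and an integer $H\geq2$, and put
\[\ell:=k^{2H},\qquad\xi:=\frac{M}{H|E|},\qquad\Phi(x):=\lfloor(x/\xi)^p\rfloor.\]
The \emph{potential} of an ordered independent set $A=(a_1,\dots,a_q)$ is
\[\sum_{i=1}^q\Phi\big(f(a_i\mid\{a_1,\dots,a_{i-1}\})\big).\]
A \emph{move} deletes at most $k\ell$ elements and then appends at most $\ell$ elements, such that the result is independent. The algorithm starts from the empty set and applies moves that increase the potential until there are none.

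The potential is an integer between $0$ and $|E|(H|E|)^p$, so the running time is polynomial for fixed $k,p,H$. For a linear objective the order is irrelevant, and this is local search on $w^p$ up to rounding.

\begin{theorem}\label{TheoAlgo}
Let $k\geq2$ and $\epsilon>0$. For sufficiently large $H$, the algorithm has ratio $\rho(k,p)+\epsilon$ for linear objectives and $\rho(k,p)+1+\epsilon$ for monotone submodular objectives on every $k$-exchange system.
\end{theorem}

Theorem~\ref{TheoThreshold}(a) is the case $p=2$, $k\geq4$.

\section{Analysis of the performance ratio}\label{SecAnalysis}
Fix a bipartite graph on $L\cup R$ of maximum degree at most $k$, and $\varphi:L\cup R\to\mathbb R_{\geq0}$ with
\begin{equation}\label{EqLocal}
\varphi(C)\leq\varphi(N(C))\qquad\text{for all }C\subseteq R\text{ with }|C|\leq\ell.
\end{equation}
Write $\rho=\rho(k,p)$. Isolated vertices of $R$ have $\varphi=0$ and can be ignored.

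\subsection{Transfers and residuals}
For adjacent $o\in R$ and $a\in L$, let $\sigma_0(o,a):=0$, and define recursively
\begin{align*}
r_h(a)&:=\varphi(a)-\sum_{o\in N(a)}\sigma_h(o,a),\\
\sigma_{h+1}(o,a)&:=\max\Big\{0,\ \varphi(o)-\sum_{b\in N(o)\setminus\{a\}}\big(r_h(b)+\sigma_h(o,b)\big)\Big\}.
\end{align*}
As $r_h(b)+\sigma_h(o,b)=\varphi(b)-\sum_{o'\in N(b)\setminus\{o\}}\sigma_h(o',b)$, induction gives $\sigma_{h+1}\geq\sigma_h$.

\begin{lemma}[after \cite{WYY}]\label{LemResidual}
We have $r_h(a)\geq0$ for all $a\in L$ and $h\leq H$.
\end{lemma}
\begin{proof}
For $\sigma_h(o,a)>0$, define a rooted tree $T_h(o,a)$ as follows. Its root is a copy of $o$, with one child for each $b\in N(o)\setminus\{a\}$. Below this copy of $b$, attach $T_{h-1}(o',b)$ for all $o'\in N(b)\setminus\{o\}$ with $\sigma_{h-1}(o',b)>0$. The \emph{gain} of a tree is the sum of $\varphi$ over its copies of vertices in $R$, minus the sum over its copies of vertices in $L$. By induction, $T_h(o,a)$ has gain $\sigma_h(o,a)$.

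Attach all the trees $T_h(o,a)$ to one copy of $a$. The resulting tree has gain $-r_h(a)$ and contains at most $k\sum_{i<h}(k-1)^{2i}\leq\ell$ copies of vertices in $R$. Let $n_v$ be the number of copies of $v$. For $b\in N(o)$, every copy of $o$ is adjacent to a copy of $b$, and every copy of $b$ is adjacent to at most one copy of $o$. Hence $n_b\geq n_o$. Applying~\eqref{EqLocal} to the sets $C_i=\{o\in R:n_o\geq i\}$, we get
\[\sum_{o\in R}n_o\varphi(o)=\sum_{i\geq1}\varphi(C_i)\leq\sum_{i\geq1}\varphi(N(C_i))\leq\sum_{b\in L}n_b\varphi(b).\]
So the gain is at most zero.
\end{proof}

\subsection{The charging argument}
\begin{lemma}\label{LemCharge}
Let $\sigma(o,a)\geq0$ and $r(a)\geq0$ satisfy, for all $o\in R$,
\begin{equation}\label{EqDemand}
\varphi(o)\leq\sum_{a\in N(o)}\sigma(o,a)+\sum_{a\in N(o)}r(a)-\max_{a\in N(o)}r(a).
\end{equation}
Then $\sum_{o\in R}\varphi(o)^{1/p}\leq\rho\sum_{a\in L}\big(r(a)+\sum_{o\in N(a)}\sigma(o,a)\big)^{1/p}$.
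\end{lemma}
\begin{proof}
First, for $j\leq k$ and $z_1\geq\dots\geq z_j\geq0$, we have
\begin{equation}\label{EqNorm}
\|(z_2,\dots,z_j)\|_p\leq\frac\rho k\,(z_1+\dots+z_j).
\end{equation}
To see this, scale so that $z_1=1$. The difference of the two sides is convex in $(z_2,\dots,z_j)\in[0,1]^{j-1}$, so it suffices to check the vertices of the cube. At a vertex with $i\geq 1$ ones, the inequality reads $i^{1/p}\leq\frac\rho k(i+1)$, which holds by the definition of $\rho$.

Give the edge $\{o,a\}$ the charge
\[\chi(o,a):=\Big\|\Big(\sigma(o,a)^{1/p},\ \frac\rho k\,r(a)^{1/p}\Big)\Big\|_p=\Big(\sigma(o,a)+\frac{\rho^p}{k^p}\,r(a)\Big)^{1/p}.\]
For $o\in R$, the triangle inequality, \eqref{EqNorm} and~\eqref{EqDemand} give, with all sums over $a\in N(o)$,
\[\Big(\sum_a\chi(o,a)\Big)^p\geq\Big(\sum_a\sigma(o,a)^{1/p}\Big)^p+\Big(\frac\rho k\sum_ar(a)^{1/p}\Big)^p\geq\varphi(o).\]
For $a\in L$, H\"older's inequality and $k^{p-1}\leq\rho^p$ give, with all sums over $o\in N(a)$,
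\[\Big(\sum_o\chi(o,a)\Big)^p\leq k^{p-1}\sum_o\chi(o,a)^p\leq\rho^p\Big(r(a)+\sum_o\sigma(o,a)\Big).\]
Summing the charges from both sides proves the lemma.
\end{proof}

\begin{lemma}\label{LemGap}
We have $\sum_{o\in R}\varphi(o)^{1/p}\leq(1+\frac1H)\,\rho\sum_{a\in L}\varphi(a)^{1/p}$.
\end{lemma}
\begin{proof}
Let $0\leq h<H$. The pair $(\sigma_{h+1},r_h)$ satisfies~\eqref{EqDemand}: use the definition of $\sigma_{h+1}(o,a)$ for a neighbor $a$ maximizing $r_h$, together with $\sigma_h\leq\sigma_{h+1}$. By Lemmas~\ref{LemResidual} and~\ref{LemCharge},
\[\sum_{o\in R}\varphi(o)^{1/p}\leq\rho\sum_{a\in L}\big(\varphi(a)+r_h(a)-r_{h+1}(a)\big)^{1/p}.\]
Average over $h$, using concavity and $r_0(a)-r_H(a)\leq\varphi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoAlgo}]
Let $A=(a_1,\dots,a_q)$ be the output and $A^*$ an optimum solution. Take an exchange graph of maximum degree at most $k$ between $L=A\setminus A^*$ and $R=A^*\setminus A=\{o_1,o_2,\dots\}$. Put
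\[v(a_i)=f(a_i\mid\{a_1,\dots,a_{i-1}\}),\qquad v(o_i)=f(o_i\mid A\cup\{o_1,\dots,o_{i-1}\}),\]
and $\varphi=\Phi\circ v$. For $C\subseteq R$ with $|C|\leq\ell$, deleting $N(C)$ and appending $C$ in order is a move. By submodularity, every element $e$ of the new solution has marginal value at least $v(e)$. The move does not increase the potential, so~\eqref{EqLocal} holds. Since $v-\xi\leq\xi\varphi^{1/p}\leq v$, Lemma~\ref{LemGap} yields
\[v(R)\leq\Big(1+\frac1H\Big)\rho\,v(L)+\frac{f(A^*)}H.\]
For linear $f$, add $f(A\cap A^*)$ to both sides. For submodular $f$, use $v(L)\leq f(A)$ and $f(A^*)\leq f(A)+v(R)$.
\end{proof}

\subsection{Tight examples}\label{SecTight}
The bound $\rho(k,p)$ is attained in $k$-Set Packing for every constant $\ell$. For the first term, take a star with center in $L$, and give it $\varphi=k$ at the center and $\varphi=1$ at its $k$ leaves. For the other terms, take a bipartite graph of girth greater than $2\ell$ with degree $k$ on $L$ and degree $j$ on $R$. A set $C\subseteq R$ with $|C|\leq\ell$ spans a forest together with $N(C)$, so $|N(C)|\geq(j-1)|C|$. Thus $\varphi=1$ on $L$ and $\varphi=j-1$ on $R$ satisfies~\eqref{EqLocal}. For $w=\varphi^{1/p}$, the ratios $w(R)/w(L)$ are $k^{1-1/p}$ and $\frac kj(j-1)^{1/p}$.

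\section{The lower bounds}\label{SecLower}
\subsection{A knapsack with a hidden discount}
Let $\theta\in\{1,\frac65\}$. Elements of weight $1$ are \emph{light}, and all others are \emph{heavy} and have weight $\theta$. Let $g$ be a concave function with $g(\tau)=\tau$ on $[0,t_0]$ whose right derivative satisfies $2\theta/k\leq g'\leq1$. For a set $O\subseteq E$ of \emph{hidden} elements, define
\[\cost(S):=w(S\setminus O)+g(w(S\cap O)),\qquad c:=g(w(O)),\qquad\I_O:=\{S:\cost(S)\leq c\}.\]
This is an independence system. It contains $O$ and all members of $\I_0:=\{S:w(S)\leq c\}$.

\begin{lemma}\label{LemHiding}
Let $O$ be random with $w(O)$ fixed. Suppose that $\Pr[w(S\cap O)>t_0]\leq\pi$ for every $S$ with $|S|\leq2w(O)$. Then an algorithm with $q$ queries to $\I_O$ finds an independent set of weight greater than $c$ with probability at most $(q+1)\pi$.
\end{lemma}
\begin{proof}
Every $S\in\I_O\setminus\I_0$ has $w(S\cap O)>t_0$ and $|S|\leq c+w(O)\leq2w(O)$. Fix the coins of the algorithm and run it on $\I_0$ for at most $q$ queries. It can succeed on $\I_O$ only if one of these queries, or the output of this run, lies in $\I_O\setminus\I_0$.
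\end{proof}

The following two lemmas provide the functions $g$. They are proved in Appendices~\ref{AppUnit} and~\ref{AppWeighted}.

\begin{lemma}\label{LemUnit}
Let $k\geq3$, $0<\epsilon<\frac12$, $t_0\in\mathbb N$, $\theta=1$ and $K=k-\epsilon$. For all large $n$, there is $g$ with $g(n)\leq(2+\epsilon)n/K$ such that $\I_O$ is a $k$-exchange system whenever $|O|=n$.
\end{lemma}

\begin{lemma}\label{LemWeighted}
Let $0<\epsilon<\frac12$, let $k$ be sufficiently large, $\theta=\frac65$ and $K=(1-\epsilon)k$. There is $\alpha>0$ with the following property. For all large $n$, there is $g$ with $t_0=\alpha n$ and $g(2.2n)\leq(6+\epsilon)n/K$ such that $\I_O$ is a $k$-exchange system whenever $O$ consists of $n$ light and $n$ heavy elements.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{TheoThreshold}(b)]
Suppose that the algorithm makes at most $|E|^{t_0}$ queries. Fix $n$ and $g$ from Lemma~\ref{LemUnit}, and let $O$ be a uniformly random $n$-element subset of $E$. We may take $\pi=\binom{2n}{t_0+1}(n/|E|)^{t_0+1}$. As $|E|\to\infty$, the algorithm therefore exceeds $c$ with probability $o(1)$. On the other hand, $n/c\geq\frac{k-\epsilon}{2+\epsilon}$, and $\epsilon$ is arbitrary.
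\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoSeparation}]
Take $g$ from Lemma~\ref{LemWeighted}. Let $E$ have $Dn$ light and $Dn$ heavy elements, and let $O$ contain $n$ uniformly random elements of each kind. We may take $\pi=2^{5n}D^{-\alpha n/1.2}$, which is at most $2^{-n}$ for a large constant $D$. So with $2^{n/2}$ queries, the algorithm exceeds $c$ with probability $o(1)$. Finally,
\[\frac{w(O)}c\geq\frac{2.2\,(1-\epsilon)}{6+\epsilon}\,k,\]
and the coefficient tends to $\frac{11}{30}$ as $\epsilon\to0$.
\end{proof}

\subsection{Obtaining an exchange graph}\label{SecLayout}
We now prepare the proofs of the two lemmas. Fix $A,B\in\I_O$. By the symmetry of exchange graphs, we may assume $w(A\cap O)=t$ and $w(B\cap O)=t+u$ with $u\geq0$. Put
\[m:=g(t+u)-g(t),\qquad s:=m/u,\qquad G(y):=g(t+y/s)-g(t),\]
where $s:=1$ if $u=0$. The function $G$ is concave, with $G(0)=0$, $G(m)=m$ and $G(y)\leq y/s$.

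Represent an element $e$ by an interval of length $s\,w(e)$ if it is hidden, and of length $w(e)$ otherwise. Form an \emph{upper row} from a gap of length $c-\cost(A)$, followed by the non-hidden and then the hidden elements of $A\setminus B$. Form a \emph{lower row} in the same way from $c-\cost(B)$ and $B\setminus A$. The two rows have the same length, and the hidden part of the lower row is longer by $su=m$. Let $J$ be the initial segment of length $m$ of that hidden part. No hidden element of the upper row overlaps $J$.

Cover the upper gap, starting from its right end, with dummy light elements. A \emph{piece} is the part of an interval that lies in $J$, provided it has positive length. Let $L$ be the set of upper pieces and $R$ the set of lower pieces. All pieces are \emph{whole} intervals, except possibly the first piece of $L$ and the last piece of $R$. We are free to reorder the whole pieces in either row.

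Join any two elements whose intervals overlap. We will add further edges between $L$ and $R$. For $C\subseteq R$, let $y(C)$ be the total length of the pieces in $C$, and $z(C)$ the total length of the pieces in $N(C)\cap L$.

\begin{lemma}\label{LemLayout}
Suppose that
\begin{equation}\label{EqStar}
z(C)\geq G(y(C))\qquad\text{for all }C\subseteq R.
\end{equation}
Then deleting the dummies leaves an exchange graph for $(A,B)$.
\end{lemma}
\begin{proof}
Let $C'\subseteq B\setminus A$ have the set of pieces $C$, and let $S=(A\setminus N(C'))\cup C'$. To the right of $J$, the intervals of $C'$ are covered by deleted hidden elements. Hence $w(S\cap O)\leq t+y(C)/s$. The deleted non-hidden elements and the upper gap together cover $C'\setminus O$, which lies to the left of $J$, and a part of $J$ of length $z(C)$. Hence
\[w(S\setminus O)\leq w(A\setminus O)+c-\cost(A)-z(C)=c-g(t)-z(C).\]
It follows that $\cost(S)\leq c+G(y(C))-z(C)\leq c$.
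\end{proof}

\begin{lemma}\label{LemShort}
Let $k\geq3$. If $m\leq m_0$ and $g'(t)\leq(1+\frac1{8m_0})g'(t+u)$, then $(A,B)$ has an exchange graph of maximum degree at most $k$.
\end{lemma}
\begin{proof}
Join all upper and lower pieces at distance less than $\frac18$. For $C\neq\emptyset$, we get $z(C)\geq\min\{m,y(C)+\frac18\}$. Since $G(y)\leq\min\{m,y+\frac18\}$ on $[0,m]$, condition~\eqref{EqStar} holds. All intervals have length between $2\theta/k$ and $\theta$, and the neighbors of an element all meet an open interval of length $\theta+\frac14\leq\frac54\theta$. So all degrees are at most $\lceil5k/8\rceil+1\leq k$.
\end{proof}

For large $m$, we use the following estimate. Let $0<y<m$. If the average of $g'$ on $[t,t+y/s]$ is at most $(1+\eta)g'(t+u)$, then
\begin{equation}\label{EqBulge}
G(y)-y\leq\eta\,\frac{y(m-y)}m.
\end{equation}
Indeed, the average slopes $\beta_1,\beta_2$ of $G$ on $[0,y]$ and $[y,m]$ satisfy $\beta_2\leq1$ and $\beta_1\leq(1+\eta)\beta_2$, and we have $G(y)-y=(\beta_1-\beta_2)y(m-y)/m$.

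Both functions $g$ are built from a slowly decreasing function
\[\lambda(\tau):=\max\big\{\lambda_{\min},\ \min\{1,(\alpha n/\tau)^\kappa\}\big\},\qquad 0<\kappa<1.\]
It satisfies $\lambda(\tau)\leq(\tau'/\tau)^\kappa\lambda(\tau')$ for $\tau\leq\tau'$. Given $\eta>0$, call the pair $(A,B)$ \emph{flat} if $\lambda(t)\leq(1+\eta)\lambda(t+u)$, and \emph{steep} otherwise.

\begin{lemma}\label{LemSlow}
Let $\eta,\delta\in(0,1)$ and $\Lambda\geq1$. If $\kappa$ is small enough in terms of these, then every steep pair satisfies:
\begin{enumerate}
\item[(i)] $u\geq\Lambda\max\{t,\alpha n\}$.
\item[(ii)] For $\delta u\leq x\leq u$, the average of $\lambda$ on $[t,t+x]$ is at most $(1+\eta)\lambda(t+u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Steepness implies $t+u\geq(1+\eta)^{1/\kappa}\max\{t,\alpha n\}$, which gives (i). The average in (ii) is at most the average on $[0,x]$, which is at most $\lambda(x)/(1-\kappa)$. As $t\leq u$, we have $\lambda(x)\leq(2/\delta)^\kappa\lambda(t+u)$.
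\end{proof}

\section{The case $k=3$}\label{SecThree}
For $k=3$, squared weights give $\rho(3,2)=\sqrt3$, in agreement with~\cite{Thiery}. The best exponent is $p=\ln6/\ln3$, for which
\[\rho(3,p)=\rho^*:=2^{\ln3/\ln6}<1.5296.\]
By Theorem~\ref{TheoAlgo} with a nearby rational exponent, and by Theorem~\ref{TheoThreshold}(b), the threshold for weighted $3$-exchange systems lies in $[\frac32,\rho^*]$. A different additive potential cannot close this gap.

\begin{proposition}
For every $\psi:\mathbb R_{>0}\to\mathbb R_{>0}$, local search on $\psi\circ w$ with improvements of constant size has locality gap at least $\rho^*$ for weighted $3$-Set Packing.
\end{proposition}
\begin{proof}
Suppose that the gap is less than some $\rho\in(1,\rho^*)$. The example with $j=3$ from Section~\ref{SecTight} shows that $x/y\geq\rho$ implies $\psi(x)>2\psi(y)$. The star shows that $x/y\leq3/\rho$ implies $\psi(x)<3\psi(y)$. As $\rho<\rho^*$, there are positive integers $i,j$ with $\frac{\ln3}{\ln2}\leq\frac ij\leq\frac{\ln(3/\rho)}{\ln\rho}$. Going from $1$ to $\rho^i$ in $i$ and in $j$ equal multiplicative steps gives $2^i\psi(1)<\psi(\rho^i)<3^j\psi(1)$. This contradicts $2^i\geq3^j$.
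\end{proof}

\section{Conclusion}
For $k\geq4$, the polynomial time threshold of $k$-exchange systems is exactly $\frac k2$, with or without weights, and Berman's potential attains it. With more time and large $k$, the two problems separate: the unweighted one reaches $\frac{k+1}3$, while the weighted one stays above $(\frac{11}{30}-o(1))k$. We do not know the optimal constant in this separation, or the threshold for $k=3$. It also remains open whether the ratio $\frac k2+\epsilon$ extends to weighted matroid $k$-parity in arbitrary matroids for small $k$, since these need not be exchange systems.

\appendix
\section{Proof of Lemma~\ref{LemUnit}}\label{AppUnit}
Let $g'(\tau)=1$ for $\tau<t_0$ and $g'(\tau)=(1-\eta)\lambda(\tau)$ otherwise, where $(1-\eta)\lambda_{\min}=2/K$. The constants are chosen in the order $m_0,\delta_1,\eta,\delta_2,\kappa,\alpha$, and $n$ is chosen last. We have $\lambda=\lambda_{\min}$ beyond $\alpha n\lambda_{\min}^{-1/\kappa}$, so a small $\alpha$ ensures $g(n)\leq(2+\epsilon)n/K$.

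Since $(1-\eta)\lambda\leq g'\leq\lambda$, a flat pair has $g'(t)\leq(1+3\eta)g'(t+u)$. For large $n$, every pair with $m\leq m_0$ is flat by Lemma~\ref{LemSlow}(i). If $3\eta\leq\frac1{8m_0}$, then Lemma~\ref{LemShort} applies to it. From now on, let $m>m_0$.

\paragraph{Reduction to whole elements.}
With unit weights, we can avoid partial pieces. Write $c-\cost(A)=d+f$ with $d\in\mathbb Z$ and $0\leq f<1$, and add $d$ non-hidden dummies to $A\setminus B$. Match the hidden elements of $A\setminus B$ to hidden elements of $B\setminus A$, and let $R$ consist of the $u$ hidden elements that remain. Match the non-hidden elements of $B\setminus A$ to non-hidden elements of $A\setminus B$. Since $\cost(B)\leq c$, at least $v:=\lceil m-f\rceil$ of the latter remain. Let $L$ consist of $v$ of them. It suffices to find a graph on $L\cup R$ of maximum degree at most $k$ with
\begin{equation}\label{EqUnitGoal}
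|N(C)|+f\geq G(s|C|)\qquad\text{for all }C\subseteq R.
\end{equation}
We have $m\leq v+f$ and $v\leq u$. For large $m_0$, we also have $2u/v\leq k-\epsilon/2$.

\paragraph{The graph.}
We regard the elements of $R$ as edges on the vertex set $L$. Let $v$ of them form a cycle through $L$. Place $2(u-v)$ stubs evenly around the cycle, so that any $j$ consecutive vertices carry fewer than $2j(u-v)/v+1$ stubs. Pair the stubs uniformly at random. The pairs, which we call \emph{chords}, are the other $u-v$ elements of $R$. So far, all degrees in $L$ are at most $\lceil2u/v\rceil\leq k$.

Cut the cycle into blocks of between $b:=\lceil8/\epsilon\rceil$ and $2b$ vertices. Each block has room for three more edges. Take an expander of maximum degree $3$ on the set of blocks, with edge expansion at least an absolute constant $\delta_0\in(0,1]$. For each ordered pair $(X,Y)$ of adjacent blocks, choose a new cycle edge inside $X$ and give it a third neighbor in $Y$. All degrees remain at most $k$.

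\paragraph{Large sets.}
Let $C\subseteq R$ and $Z=N(C)$. Inequality~\eqref{EqUnitGoal} is clear if $Z=\emptyset$ or $Z=L$. Otherwise, let $Z$ consist of $r$ arcs of the cycle, and let $j=\min\{|Z|,v-|Z|\}$. Let $q$ count the adjacent pairs of blocks $(X,Y)$ with $X\subseteq Z$ and $Y\cap Z=\emptyset$. The set $C$ contains at most $|Z|-r-q$ cycle edges and at most $|Z|(u-v)/v+r/2$ chords. Thus
\[|C|\leq\frac uv|Z|-\frac r2-q.\]
At most $2r$ blocks meet both $Z$ and its complement, so $q\geq\delta_0(\frac j{2b}-2r)-6r$. It follows that $\frac r2+q\geq\frac{\delta_0j}{64b}$.

Put $y=s|C|$ and $z=|Z|+f$. Using $su=m\leq v+f$ and $s\geq2/k$, we obtain $z-y\geq\delta_1j$ for $\delta_1:=\frac{\delta_0}{32bk}$. Therefore
\[\min\{y,m-y\}\leq j+1+(z-y)\leq\frac3{\delta_1}(z-y).\]
For $\eta\leq\delta_1/9$, this proves~\eqref{EqUnitGoal} whenever~\eqref{EqBulge} holds with $3\eta$ in place of $\eta$. That covers all sets $C$ for flat pairs. For steep pairs, it covers all $C$ with $|C|\geq\delta_2u/k$, by Lemma~\ref{LemSlow}(ii).

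\paragraph{Small sets for steep pairs.}
Here $u\geq\alpha n$ and $m\leq t_0+(1-\eta)u$. So for large $n$, the number $v$ is large and there are at least $\eta v$ stubs. Let $j\leq\eta v/(2k)$. A set of $j$ vertices with $r$ arcs spans at least $j+e$ edges only if it spans $r+e$ chords. The expected number of such sets is at most
\[\sum_{r=1}^j\binom vr2^j\cdot2^{kj}\Big(\frac{2kj}{\eta v}\Big)^{r+e}\leq D^j\Big(\frac jv\Big)^e\]
for $1\leq e\leq j$ and a constant $D=D(k,\eta)$, because $\binom vr(j/v)^r\leq j^r/r!$.

Apply this with $e=1$ for $j\leq2t_0$, and with $e=\lceil\eta j/2\rceil$ for $2t_0<j\leq\delta_2v$. If $\delta_2$ is small, the sum of these bounds tends to zero. Hence we can fix the pairing so that these sets span at most $j$ edges and at most $(1+\eta/2)j$ edges, respectively.

Now let $x=|C|<\delta_2u/k\leq\delta_2v$. If $|Z|\geq x$, then~\eqref{EqUnitGoal} holds because $g'\leq1$. Otherwise $x>|Z|>2t_0$ and $x\leq(1+\eta/2)|Z|$. In this case,
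\[G(sx)\leq g(x)\leq t_0+(1-\eta)(x-t_0)\leq(1-\eta/2)x\leq|Z|.\]
This completes the proof.\qed

\section{Proof of Lemma~\ref{LemWeighted}}\label{AppWeighted}
Let $\lambda_{\min}=3/K$, $\eta=0.04$ and $g'=\lambda\mu$. Here $\mu$ equals $1$ up to $1.2n$, decreases linearly to $0.8$ at $1.2n+\sqrt n$, and is constant afterwards. Then $g'\geq2.4/K$, and
\begin{equation}\label{EqLowerG}
K\,g(\tau)\geq\min\{3\tau,\ 0.72n+2.4\tau\}.
\end{equation}
Given $\epsilon$ and $k$, the constants are chosen in the order $\delta,m_0,\kappa,\alpha$, and $n$ is chosen last. As before, a small $\alpha$ ensures $g(2.2n)\leq(6+\epsilon)n/K$. For pairs with $m\leq m_0$, the ratio $g'(t)/g'(t+u)$ tends to $1$ uniformly as $n\to\infty$, so Lemma~\ref{LemShort} applies.

Let $m>m_0$. We verify~\eqref{EqStar} for the layout of Section~\ref{SecLayout}. Order the whole pieces so that the heavy ones come first in $L$ and the light ones come first in $R$. We add random edges in two rounds. Below, $o(1)$ refers to $m\to\infty$ with $k$ fixed.

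\paragraph{First round.}
If the last piece of $R$ is not whole, merge it with its predecessor for this round: the two count as one piece, and each receives all neighbors of either. Now every piece of $R$ has length at least $2.4/K$.

Give a piece of length $x$ exactly $\lfloor xK/2.4\rfloor$ \emph{stubs}. This is at least $xK/4.8$, so the total number $Q$ of stubs lies between $mK/4.8$ and $mK/2.4$. Distribute $Q$ \emph{sockets} over $L$, in proportion to $\max\{1,\text{length}\}$ up to rounding. For large $K$ and $m$, every piece gets between $K/5$ and $K/2+1$ sockets, and pieces of total length $x$ get at least $0.99\,Qx/m$ sockets. Match stubs to sockets uniformly at random, and add the corresponding edges. An element of the upper row has at most $K/2+2$ overlap edges, so all degrees are now at most $K+O(1)$.

\begin{claim}\label{ClaimMix}
With probability $1-o(1)$, all $C\subseteq R$ satisfy $z-y\geq\frac37\,y(m-z)/m$, where $y=y(C)$ and $z=z(C)$.
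\end{claim}
\begin{proof}
Fix a non-empty proper subset $Z\subseteq L$ of length $z$. Call a lower piece \emph{inside} if it overlaps only pieces of $Z$, and let $y_0\leq z$ be the total length of these pieces. Every $C$ with $N(C)\cap L=Z$ consists of inside pieces. So we may assume $z-y_0<\frac37y_0(m-z)/m$, which implies
\[y_0\geq0.7z\qquad\text{and}\qquad m-y_0\leq\tfrac{10}7(m-z).\]
Let $X$ count the stubs of inside pieces that are matched outside $Z$. A piece with such a stub is not in $C$, so $y\leq y_0-2.4X/K$. Moreover, $\mathbb E X\geq\frac{y_0K}{4.8}\cdot0.99\,\frac{m-z}m$. If $X\geq0.95\,\mathbb EX$, then $z-y\geq0.47\,y(m-z)/m$, as required.

The variable $X$ is hypergeometric. Let $j=\min\{|Z|,|L|-|Z|\}$. If $j=|Z|$, view the inside stubs as draws from the set of sockets. Otherwise, view the sockets outside $Z$ as draws from the set of stubs. In both cases, the bounds above show that the success probability $P$ satisfies $P\geq0.1$ and $1-P\leq4j/|L|$. The number of draws is $q\geq Kj/14$, unless $Z$ consists of the first piece of $L$ alone. In that case, $q\geq1$.

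By Hoeffding's bound~\cite{Hoeffding}, $\Pr[X<0.95\,qP]\leq\exp(-q\,\mathrm{KL}(0.95P\,\|\,P))$, where $\mathrm{KL}$ is the binary relative entropy. On $[0.1,1)$, the function $\mathrm{KL}(0.95P\,\|\,P)$ is continuous, positive, and at least $0.05\ln\frac1{1-P}-\ln2$. Hence it is at least $\beta\ln(\mathrm e|L|/j)$ for an absolute constant $\beta>0$. For large $K$, we have $\beta K/14\geq3$. The total failure probability is then at most
\[|L|^{-\beta}+\sum_{1\leq j\leq|L|/2}2\binom{|L|}j\Big(\frac j{\mathrm e|L|}\Big)^{3j}=o(1).\qedhere\]
\end{proof}

The claim gives
\[0.3\,\frac{y(m-y)}m\leq0.3\,\frac{y(m-z)}m+0.3(z-y)\leq z-y.\]
So~\eqref{EqStar} holds whenever~\eqref{EqBulge} holds with the constant $0.3$. Since $0.8\lambda\leq g'\leq\lambda$ and $1.04/0.8=1.3$, this covers all sets $C$ for flat pairs. For steep pairs, it covers all $C$ with $y(C)\geq\delta m/k$, by Lemma~\ref{LemSlow}(ii). Adding more edges preserves these conclusions.

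\paragraph{Second round, for steep pairs.}
Let $R$ have $h$ heavy and $l$ light whole pieces, so that $h,l\leq n$ and $1.2h+l\leq u$. By~\eqref{EqLowerG},
\[Kg(u)\geq\max\{3(h+l),\ 1.2(3h+2l)\}.\]
Apply Lemma~\ref{LemSlow}(i) with $\Lambda=K^2$. Then $t\leq u/K^2\leq m/K$, so $g(u)\leq m+t\leq(1+1/K)m$. We conclude that
\begin{equation}\label{EqBudget}
3(h+l)\leq(K+1)m,\qquad3h+2l\leq(K+1)m/1.2.
\end{equation}

Call a light whole piece of $R$ \emph{exempt} if it overlaps a heavy whole piece of $L$. Each piece of $R$ \emph{marks} one overlap edge to a whole piece of $L$, if it has one. Exempt pieces choose an edge to a heavy piece. Also mark all first-round stubs that are matched to whole pieces, attributing the stubs of a merged piece to its whole part. Finally, give each piece of $R$ new marked stubs until it has at least three marks, or at least two if it is exempt.

We claim that the total number $T$ of marks satisfies
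\begin{equation}\label{EqMarks}
T\leq(K+1)|L|+O(K).
\end{equation}
The two ends of $J$ affect only $O(K)$ marks. If $s\geq4/K$, then a whole piece of length $x\geq s$ has at most $\max\{3,1+xK/2.4\}\leq0.75xK$ marks, and~\eqref{EqMarks} follows from $m\leq1.2|L|$.

If $s<4/K$, then every unmerged whole piece has exactly one first-round stub. Let $L$ have $\nu$ heavy whole pieces, so that $|L|\geq m-0.2\nu-1$. By our ordering, at least $\min\{l,1.2\nu/s\}-K$ pieces are exempt. Therefore
\[T\leq3(h+l)-\min\{l,\,0.3K\nu\}+O(K).\]
If the minimum is $l$, use the second inequality of~\eqref{EqBudget}. Otherwise, the first one gives $T\leq(K+1)(m-0.2\nu)+O(K)$. This proves~\eqref{EqMarks}.

A whole piece of $L$ has at most four unmarked edges: two to pieces that cross its endpoints, and two caused by the merging. Give it new sockets until its marks and new sockets number $k-4$. This is possible because it has at most $K+3$ marks so far. By~\eqref{EqMarks}, for large $k$ and $m$ the new sockets outnumber the new stubs by at least $|L|$. Map the new stubs to new sockets by a uniformly random injection, and add these edges. All degrees are at most $k$.

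\begin{claim}\label{ClaimSparse}
For small $\delta>0$, the following holds with probability $1-o(1)$. Let $C\subseteq R$, and let $Z$ be the set of pieces at which its marks end. If $|Z|\leq\delta|L|$, then $w(Z)\geq w(C)$.
\end{claim}
\begin{proof}
Suppose that $w(Z)<w(C)$. Let $j=|Z|$, and let $C$ have $x_2$ exempt and $x_3$ other pieces. Then $Z$ contains at least $x_2/k$ heavy pieces, so
\[j+\frac{0.2\,x_2}k\leq w(Z)<x_2+1.2\,x_3.\]
This implies $x_2+2x_3\geq(1+0.2/k)j$. At least $x_2+2x_3$ marks of $C$ are stubs, and all of them end in $Z$.

Every piece of $C$ overlaps $Z$ or overlaps no whole piece of $L$. So for a fixed $Z$, there are at most $2kj$ candidate pieces, each with at most $2k$ possible stubs over the two rounds. Reveal a fixed list of $\lceil(1+0.2/k)j\rceil$ possible stubs in order, with those of the first round first. At each step at least $|L|$ sockets remain, so the stub exists and ends in $Z$ with conditional probability at most $kj/|L|$. The failure probability is thus at most
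\[\sum_{1\leq j\leq\delta|L|}\binom{|L|}j\,2^{4k^2j}\Big(\frac{kj}{|L|}\Big)^{(1+0.2/k)j}\leq\sum_{1\leq j\leq\delta|L|}\Big(D\,\Big(\frac j{|L|}\Big)^{0.2/k}\Big)^j\]
for a constant $D=D(k)$. This is $o(1)$ if $\delta$ is small.
\end{proof}

Choose $m_0$ so large that Claims~\ref{ClaimMix} and~\ref{ClaimSparse} hold together with positive probability. It remains to check~\eqref{EqStar} for $y=y(C)<\delta m/k$. All pieces in $Z$ are whole, so $z(C)\geq w(Z)$. If $|Z|\leq\delta|L|$, then $w(Z)\geq w(C)\geq y/s$. Otherwise $w(Z)\geq\delta m/1.2\geq y/s$. In both cases $z(C)\geq y/s\geq G(y)$, and Lemma~\ref{LemLayout} completes the proof.\qed

\end{document}
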